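\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\covol}{\mathrm{covol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Degenerations of Parallelohedra and Voronoi's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce Voronoi's conjecture on parallelohedra, in every dimension, to the case of rigid parallelohedra. This follows from a deletion--contraction principle: if a parallelohedron $P$ degenerates to a polytope $P_0$ by parallel displacement of its facets, then $P$ is affinely equivalent to the Voronoi cell of a lattice if and only if both $P_0$ and the projection of $P$ along $P_0$ are. Erdahl's theorem on zonotopes and Magazinov's theorem on sums with a segment are special cases.
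\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parallelohedra}
Let $H$ be a real vector space of dimension $d$. A \emph{parallelohedron} is a convex polytope $P$ whose translates tile $H$. A \emph{ridge} is a face of codimension two, and its \emph{belt} is the set of facets parallel to it. By the theorem of Minkowski, Venkov and McMullen \cite{Ven54,McM80}, $P$ is a parallelohedron if and only if $P$ and all its facets are centrally symmetric and every belt has four or six facets.

We place the center of $P$ at the origin $O$. A facet with center $t/2$ is denoted by $F_t$, and $t$ is called a \emph{facet vector}. The facet vectors generate a lattice $\Lambda$, the tiles $P+\lambda$ for $\lambda\in\Lambda$ form a face-to-face tiling, and $F_t=P\cap(P+t)$. We write $n_t\in H^*$ for an outer normal of $F_t$; it is defined up to a positive factor.

The parallelohedron $P$ is \emph{affinely Voronoi} if it is the Voronoi cell of $O$ in $\Lambda$ for some inner product on $H$. Equivalently, for some inner product every facet vector $t$ is orthogonal to $F_t$. (Indeed, $P$ then contains the Voronoi cell and has the same volume.) Voronoi \cite{Vor08} conjectured in 1908 that every parallelohedron is affinely Voronoi.

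\subsection{Degenerations and quotients}
For a polytope $Q$ and $n\in H^*$, let $Q^n$ be the face of $Q$ on which $n$ is maximal. A polytope $P_0=-P_0$ in $H$, of any dimension, is a \emph{degeneration} of $P$ if
\begin{itemize}
\item the support function of $P_0$ is linear on each cone of the normal fan of $P$; and
\item for every facet vector $t$ of $P$, the face $P_0^{n_t}$ is centrally symmetric.
\end{itemize}
These are exactly the limits of parallelohedra with the same normal fan as $P$. Indeed, both conditions pass to such limits, and conversely they make $P_0+\epsilon P$ a parallelohedron with the normal fan of $P$ for every $\epsilon>0$.

The \emph{quotient} $P/P_0$ is the image of $P$ in $H/U$, where $U$ is the linear span of $P_0$. Both $P_0$ and $P/P_0$ are parallelohedra (Proposition~\ref{prop:Y}); a point counts as affinely Voronoi. We call $P$ \emph{rigid} if its only degenerations are the multiples $sP$, $s\geq0$.

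The model for these notions is the lattice of integer flows of a graph $G$ with edge lengths. Amini \cite{Ami10} proved that the faces of its Voronoi cell correspond to the strongly connected orientations of subgraphs of $G$, whatever the lengths. Viewed in the dual of the flow space, these cells are zonotopes with a common normal fan. Sending the lengths of a set $S$ of edges to zero produces the cell of the contracted graph $G/S$, and the quotient is the cell of the subgraph $S$.

\vspace{.3cm}

Our main result holds for arbitrary parallelohedra.

\begin{theorem}\label{thm:main}
Let $P$ be a parallelohedron and $P_0$ a degeneration of $P$. Then $P$ is affinely Voronoi if and only if $P_0$ and $P/P_0$ are affinely Voronoi.
\end{theorem}

\begin{corollary}\label{cor:rigid}
If Voronoi's conjecture holds for the rigid parallelohedra of dimension at most $d$, then it holds for all parallelohedra of dimension at most $d$.
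\end{corollary}

We do not settle the rigid case, so the conjecture itself remains open. It is known in dimension at most five \cite{Del29,Gar25}, and in all dimensions under various hypotheses on the way the tiles meet \cite{Vor08,Zhi29,Ord05,GGM15}. The results closest to ours concern Minkowski sums with segments. Erdahl \cite{Erd99} proved the conjecture for zonotopes, and Magazinov \cite{Mag15} proved it for parallelohedra which are the sum of a Voronoi cell and a segment. Section~\ref{sec:rigid} recovers both results and gives further unconditional cases. For cells already known to be Voronoi, the decomposition into rigid summands is classical; see \cite{RB05}.

\subsection{Facet vectors of an indecomposable lattice}
A Euclidean lattice $L$ is \emph{indecomposable} if it is not the orthogonal sum of two nonzero sublattices. Its facet vectors are those of its Voronoi cell. For any parallelohedron, we say that $(a,b,a+b)$ is a \emph{triangle} if some ridge lies in exactly the three tiles centered at $O$, $a$ and $a+b$. Theorem~\ref{thm:main} rests on the following statement.

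\begin{theorem}\label{thm:lattice}
Let $L$ be an indecomposable Euclidean lattice.
\begin{itemize}
\item[$(i)$] If $\phi$ and $\psi$ are nonzero homomorphisms from $L$ to abelian groups, then some facet vector $t$ satisfies $\phi(t)\neq0$ and $\psi(t)\neq0$.
\item[$(ii)$] If a real alternating bilinear form $\eta$ on $L$ satisfies $\eta(a,b)=0$ for every triangle $(a,b,a+b)$, then $\eta=0$.
\end{itemize}
\end{theorem}

For a lattice of flows the facet vectors are the circuits, and $(i)$ contains Whitney's theorem \cite{Whi32} that any two edges of a $2$-connected graph lie on a common circuit. For real-valued $\phi$ and $\psi$, part $(i)$ is Magazinov's theorem that a Voronoi cell with a \emph{cross} is reducible \cite{Mag15}. We will need it for homomorphisms to tori.

\section{Proof of Theorem~\ref{thm:lattice}}

We begin with two standard facts, valid for every parallelohedron $P$.

\begin{lemma}\label{lem:ridge}
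Suppose that the facets $F_a$ and $F_c$ meet in a ridge. Then one of the following holds.
\begin{itemize}
\item The ridge lies in exactly four tiles, centered at $O,a,c,a+c$, and $n_a(c)=n_c(a)=0$. We then call $(a,c)$ a \emph{square}.
\item The vector $b=c-a$ is a facet vector and $(a,b,c)$ is a triangle. The normals can be scaled so that $n_c=n_a+n_b$, and then $n_a(b)=n_b(a)<0$ and $n_a(c)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two configurations of tiles correspond to belts with four and six facets \cite{Ven54,McM80}. In the first, the ridge lies in the parallel facets $F_a$ and $F_a+c$, so $n_a(c)=0$; likewise $n_c(a)=0$.

In the second, the three tiles surround the ridge, so $n_c$ is a positive combination of $n_a$ and $n_b$. Scale so that $n_c=n_a+n_b$. A point $x$ of the ridge satisfies
\[
n_a(x-a/2)=n_b(x-a-b/2)=n_c(x-c/2)=0,
\]
which gives $n_a(b)=n_b(a)$. The inequalities hold because $c/2$ and $-b/2$ lie in $P\setminus F_a$.
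\end{proof}

\begin{lemma}\label{lem:extend}
An odd map from the facet vectors to an abelian group which is additive on triangles extends to a homomorphism on $\Lambda$. A real alternating form which vanishes on all triangles and all squares is zero.
\end{lemma}

\begin{proof}
Since $H$ is simply connected, closed paths of adjacent tiles are generated by the paths around ridges. The sum of the given map along a path therefore depends only on the endpoints, and this defines the extension.

For an alternating form $\eta$ as stated, $\sum_i\eta(\lambda_i,\lambda_{i+1})$ likewise vanishes on every closed path $(\lambda_i)$. Take paths from $O$ to $\lambda$ and from $O$ to $\mu$, and close them up with their translates by $\mu$ and $\lambda$. The resulting sum is $2\eta(\lambda,\mu)$.
\end{proof}

In the rest of this section, $L$ is a Euclidean lattice, $q(x)=\ip xx$, and $V_x=V_O+x$ is the translate of its Voronoi cell by $x$. By Voronoi's criterion, a nonzero $a\in L$ is a facet vector if and only if
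\begin{equation}\label{eq:vor}
\ip xa<q(x)\qquad\text{for all }x\in L\setminus\{O,a\}.
\end{equation}

\subsection{An exchange property}
Define the \emph{size} of a pair of vectors by
\[
\Sigma(a,b)=q(a)+q(b)-|\ip ab|.
\]

\begin{lemma}\label{lem:decomp}
Every nonzero $c\in L$ is a sum of facet vectors $u$ satisfying $\ip uc\geq q(u)$.
\end{lemma}

\begin{proof}
We use induction on $q(c)$, and may assume that $c$ is not a facet vector. By \eqref{eq:vor}, some lattice point $x\neq O,c$ is closest to $c/2$. Then $c-x$ is also closest, and $\ip x{c-x}\geq0$. So $x$ and $c-x$ are both shorter than $c$.

By induction, $x$ is a sum of facet vectors $u$ with $\ip ux\geq q(u)$. For each of them, the inequality $q(x-u-c/2)\geq q(x-c/2)$ gives
\[
\ip uc\geq 2\ip ux-q(u)\geq q(u).
\]
The same argument applies to $c-x$.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $a$ and $b$ be facet vectors with $\ip ab<0$. Suppose that $c=a+b$ is neither zero nor a facet vector. Then $c$ is a sum of facet vectors $u$, each of which satisfies
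\[
\ip ua>0,\qquad \ip ub>0,\qquad \Sigma(u,a)<\Sigma(a,b),\qquad \Sigma(u,b)<\Sigma(a,b).
\]
\end{lemma}

\begin{proof}
Let $x\in L$ be nonzero with $\ip xc\geq q(x)$. Then $x\neq a,b$, because $\ip ac<q(a)$ and $\ip bc<q(b)$. By \eqref{eq:vor}, both $\ip xa$ and $\ip xb$ are less than $q(x)$. Their sum is at least $q(x)$, so both are positive.

Let $u$ be one of the terms given by Lemma~\ref{lem:decomp}. The preceding paragraph applies to $x=u$ and to $x=c-u$. It gives the first two inequalities, and also
\[
\Sigma(u,a)=q(a)+q(u)-\ip ua\leq q(a)+\ip ub<q(a)+\ip cb=\Sigma(a,b).
\]
The last inequality follows by symmetry.
\end{proof}

\subsection{Proof of part $(i)$}
Suppose first that there are non-orthogonal facet vectors $a,b$ with $\phi(a)\neq0$ and $\psi(b)\neq0$. Choose such a pair of least size, with $\ip ab<0$. If $\psi(a)\neq0$ or $\phi(b)\neq0$, we are done. Otherwise $\phi$ and $\psi$ are both nonzero at $c=a+b$. If $c$ were not a facet vector, some term $u$ in Lemma~\ref{lem:exchange} would have $\phi(u)\neq0$, and $(u,b)$ would be a smaller pair. So $t=c$ is as required.

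In general, the facet vectors generate $L$ and $L$ is indecomposable. So there is a sequence $a_1,\dots,a_k$ of facet vectors, with consecutive terms non-orthogonal, such that $\phi(a_1)\neq0$ and $\psi(a_k)\neq0$. The case $k\leq2$ is settled. If $k\geq3$, apply that case to $a_1,a_2$ and the homomorphisms $\phi$ and $\ip\cdot{a_3}$. It yields a facet vector $t$ with $\phi(t)\neq0$ and $\ip t{a_3}\neq0$. The sequence $t,a_3,\dots,a_k$ is shorter, and we conclude by induction. \qed

\subsection{Proof of part $(ii)$}
It suffices to show that $\eta(a,b)=0$ for all non-orthogonal facet vectors $a,b$. Part $(i)$, applied to $\eta(a,\cdot)$ and $\ip a\cdot$, then shows that $\eta(a,\cdot)=0$ for every facet vector $a$.

Take a counterexample $(a,b)$ of least size, with $\ip ab<0$, and put $c=a+b$. Then $c$ is a facet vector, since otherwise Lemma~\ref{lem:exchange} gives $\eta(a,c)=\sum_u\eta(a,u)=0$.

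Write $v_0=O$, $v_1=a$, $v_2=c$. For $\{i,j,k\}=\{0,1,2\}$, put
\[
p_i(x)=\ip{x-v_j}{x-v_k},\qquad \alpha_i=p_i(v_i).
\]
By \eqref{eq:vor}, $p_i$ is positive on $L\setminus\{v_j,v_k\}$. In particular $\alpha_i>0$, so the convex hull $T$ of $v_0,v_1,v_2$ has acute angles. Let $o$ and $r$ be its circumcenter and circumradius, and put $\pi(x)=q(x-o)-r^2$. Let $\beta_i(x)$ be the barycentric coordinates of the orthogonal projection of $x$ to the plane of $T$. The function $p_i-\pi$ is affine and depends only on this projection. Evaluating it at the vertices gives
\begin{equation}\label{eq:power}
p_i=\pi+\alpha_i\beta_i.
\end{equation}

Let $I$ be the set of lattice points $u\neq v_0,v_1,v_2$ with $\pi(u)\leq0$. It is nonempty: otherwise $o$ would lie in exactly three Voronoi cells, $(a,b,c)$ would be a triangle, and $\eta(a,b)$ would vanish. For $u\in I$, Equation~\eqref{eq:power} gives $0<p_i(u)\leq\alpha_i\beta_i(u)$. Hence $u$ projects to the interior of $T$, and
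\begin{equation}\label{eq:smaller}
p_i(u)<\alpha_i\qquad\text{for }i=0,1,2.
\end{equation}

Choose $u\in I$ with $p_1(u)$ least. We claim that $u$ is a facet vector. If not, $u=x+y$ with $x,y\in L$ nonzero and $\ip xy\geq0$. Each of $\pi$ and $p_1$ is the sum of $q$ and a linear form, so
\[
\pi(x)+\pi(y)\leq\pi(u)\leq0,\qquad p_1(x)+p_1(y)\leq p_1(u).
\]
Since $u$ projects to the interior of $T$, we have $\ip uc<q(c)$. So neither $x$ nor $y$ equals $c$. Thus $p_1(x)$ and $p_1(y)$ are positive, and both are less than $p_1(u)<\alpha_1$. In particular neither $x$ nor $y$ equals $a$. One of them therefore lies in $I$, contradicting the choice of $u$. The same argument at the vertex $c$ shows that $u-c$ is a facet vector.

Consider the three pairs of facet vectors
\[
(u,a),\qquad (u,c),\qquad (u-c,\,a-c).
\]
Each has positive inner product, because $T$ is acute and $u$ projects to its interior. So twice the size of each pair is the sum of the squared distances between $u$, $v_j$ and $v_k$, for the corresponding side $v_jv_k$ of $T$. This sum equals $2q(v_j-v_k)+2p_i(u)$, which by \eqref{eq:smaller} is less than
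\[
2q(v_j-v_k)+2\alpha_i=2\Sigma(a,b).
\]
By minimality, $\eta$ vanishes on the three pairs. Expanding the third gives $\eta(a,c)=0$, a contradiction. \qed

\subsection{Periodic functions on two superposed tilings}
Let $W$ be the span of $L$, and let $z\in W$. We call $v\in z+L$ \emph{active} if $V_O\cap V_v$ has nonempty interior, and call this intersection the \emph{lens} of $v$. The lenses subdivide $V_O$.

Let $f$ be the squared distance to $L$, and put
\[
h_z(y)=\tfrac12\bigl(f(y-z)-f(y)\bigr).
\]
This function is $L$-periodic and has mean zero. On the lens of $v$ it is affine with gradient $-v$, and it vanishes at $v/2$.

Write $L=\bigoplus_jL_j$ as an orthogonal sum of indecomposable lattices, with spans $W_j$. A subscript $j$ will denote the component of a vector in $W_j$, or the corresponding object for $L_j$.

\begin{proposition}\label{prop:wall}
Let $g$ be a continuous $L$-periodic function on $W$ which is affine on every lens. Then $g(y)=\kappa+\sum_j\sigma_j\,h_{j,z_j}(y_j)$ for some real numbers $\kappa$ and $\sigma_j$.
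\end{proposition}

\begin{proof}
We call the translates of the lenses \emph{cells}. They are the full-dimensional sets $V_\lambda\cap V_\mu$ with $\lambda\in L$ and $\mu\in z+L$. A \emph{wall} is a common boundary of two cells which has codimension one.

The gradient of $g$ jumps across each wall by a normal vector, and the cells are products of cells in the $W_j$. So the $W_j$-component of the gradient depends only on $y_j$, and $g$ is a sum of functions of the separate variables $y_j$. We may therefore assume that $L$ is indecomposable.

Give the cell $V_\lambda\cap V_\mu$ the label $v=\mu-\lambda$. By periodicity, the gradient $w_v$ of $g$ on it depends only on $v$. At a generic point of a wall, one of $\lambda,\mu$ changes by a facet vector normal to the wall, or both change by the same one. In the latter case the label is unchanged. In the former, the labels $v,v'$ on the two sides satisfy
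\[
w_{v'}-w_v=\sigma\,(v'-v)
\]
for a real number $\sigma$, which we call the \emph{type} of the wall. Every such pair of labels also occurs on a wall inside $V_O$: use a translation if $\mu$ changes, and the reflection $y\mapsto\mu-y$ if $\lambda$ changes. It suffices to prove that at most one type $\sigma$ occurs, for then $g+\sigma h_z$ is affine and periodic, hence constant.

Fix a type $\sigma$ which occurs. We construct vectors $w^\sigma_v$ which jump by $v'-v$ across walls of type $\sigma$, and do not jump across other walls. The interior of $V_O$ is subdivided by the tiling $(V_\mu)_{\mu\in z+L}$. Around a ridge of this tiling, the labels form a triangle or a parallelogram, and the jumps of $w_v$ add up to zero. So the three sides of a triangle have the same type, and so do opposite sides of a parallelogram. The prescribed jumps therefore add up to zero around each ridge, and the $w_v^\sigma$ exist, up to a common additive constant.

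These vectors define a periodic field on $W$ whose jumps are normal to the walls. It is thus the gradient of a continuous function $g^\sigma$, and we choose the constant so that $g^\sigma$ is periodic. By the direction of the jumps, $g^\sigma$ is convex on each $V_\lambda$, $\lambda\in L$, and concave on each $V_\mu$, $\mu\in z+L$.

Fix an active $v$ whose lens contains $O$. We claim that $w^\sigma_v\neq0$. Otherwise $g^\sigma$ would attain on this lens both its minimum over $V_O$ and its maximum over $V_v$. These are fundamental domains for $L$, so $g^\sigma$ would be constant, although the type $\sigma$ occurs.

Now let $c$ be a facet vector, and let $y$ be a generic point of this lens close to $O$. The line $y+\R c$ passes from each $V_{kc}$ directly to $V_{(k+1)c}$, through translates of a single wall. Unless that wall has type $\sigma$, the function $g^\sigma$ is convex and periodic on the whole line, and so $\ip{w^\sigma_v}c=0$. Hence at most one of the nonzero homomorphisms $\ip{w_v^\sigma}\cdot$ is nonzero at $c$. By Theorem~\ref{thm:lattice}$(i)$, at most one type occurs.
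\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $P_0$ is a degeneration of $P$, and its span $U$ has dimension $k$. Each normal cone of $P_0$ in $H^*$ is a union of cones of the normal fan of $P$. We will use the following consequence twice.

\begin{lemma}\label{lem:neighbor}
Let $C$ be the normal cone of a face of $P_0$ of codimension at least two in $U$. Let $t$ be a facet vector of $P$ with $n_t\in C$ and $n_t|_U\neq0$. Then some facet $F_a$ meets $F_t$ in a ridge, with $n_a\in C$ and with $n_a|_U$ and $n_t|_U$ linearly independent.
\end{lemma}

\begin{proof}
Take a cone of the normal fan of $P$ which contains $n_t$, lies in $C$, and has the dimension of $C$. It is linearly spanned by $n_t$ and the rays adjacent to $n_t$. The restrictions of its elements to $U$ span a space of dimension at least two.
\end{proof}

\subsection{The linear map attached to a degeneration}
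The fact that $P/P_0$ is a parallelohedron goes back to Venkov \cite{Ven59}. We need the following more precise statement.

\begin{proposition}\label{prop:Y}
There is a linear map $Y:H\to H$ such that $Yt/2$ is the center of $P_0^{n_t}$ for every facet vector $t$. Put $W=\ker Y$. Then:
\begin{itemize}
\item[$(i)$] $Y$ has image $U$, $H=U\oplus W$, and $Y+\epsilon$ is invertible for all $\epsilon>0$;
\item[$(ii)$] $P_0$ is a parallelohedron in $U$ with lattice $\Lambda_0=Y\Lambda$;
\item[$(iii)$] the projection $P'\simeq P/P_0$ of $P$ to $W$ is a parallelohedron with lattice $\Lambda'=\Lambda\cap W$, and its facet vectors are the facet vectors $t$ of $P$ with $Yt=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Define $Y$ on facet vectors as in the statement. The parallelohedron $P_0+\epsilon P$ has facet vectors $Yt+\epsilon t$ and the same belts as $P$. So $Y$ is additive on triangles, and it extends linearly by Lemma~\ref{lem:extend}. The lattice of $P_0+\epsilon P$ is $(Y+\epsilon)\Lambda$, so $Y+\epsilon$ is invertible.

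Every facet of $P_0$ has the form $P_0^{n_t}$, hence is centrally symmetric. Consider a ridge of $P_0$. Lemma~\ref{lem:neighbor} gives a ridge of $P$ whose plane of normals restricts isomorphically onto the plane of normals of the given ridge. This plane is a union of four or six cones, on each of which the support function of $P_0$ is linear. So the belt has at most six facets, and $P_0$ is a parallelohedron. Its lattice $\Lambda_0$ lies in $Y\Lambda$, and so $Y$ has image $U$.

We have $Yt=0$ if and only if $n_t|_U=0$. The annihilator of $U$ is a union of cones of the normal fan of $P$, and these cones form the normal fan of $P/P_0$. So the facets and belts of $P/P_0$ are images of facets and belts of $P$. Thus $P/P_0$ is a parallelohedron, whose facet vectors are the images of the facet vectors $t$ with $Yt=0$. These span $H/U$, and $\dim W=d-k$. Hence $H=U\oplus W$, and the lattice $\Lambda'$ of $P'$ lies in $\Lambda\cap W$.

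Finally, compare the coefficients of $\epsilon^{d-k}$ in $\vol(P_0+\epsilon P)=|\det(Y+\epsilon)|\,\covol(\Lambda)$. We obtain
\[
\covol(\Lambda_0)\,\covol(\Lambda')=\vol(P_0)\,\vol(P')=\covol(Y\Lambda)\,\covol(\Lambda\cap W).
\]
So both inclusions of lattices are equalities.
\end{proof}

We write $x=x_U+x_W$ for the decomposition of $x\in H$. Let $X$ be the inverse of $Y|_U$, so that $x_U=XYx$.

\subsection{The direct implication}
Suppose that $P$ is a Voronoi cell, and take $n_t=\ip t\cdot$. Lemma~\ref{lem:ridge}, applied to $P_0+\epsilon P$, shows that the alternating form $\ip x{Yx'}-\ip{x'}{Yx}$ vanishes on all triangles and squares. By Lemma~\ref{lem:extend}, $Y$ is self-adjoint. By Proposition~\ref{prop:Y}$(i)$, we then have $W=U^\perp$, and $X$ is positive definite.

The facet vectors of $P'$ are thus orthogonal to their facets. The same holds for $P_0$ with the inner product $\ip{X\cdot}\cdot$, since $\ip{XYt}\cdot=n_t$ on $U$.

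\subsection{Reduction to an indecomposable lattice}
From now on, suppose that $P_0$ and $P'$ are affinely Voronoi. Fix corresponding inner products on $U$ and on $W$, both denoted by $\ip\cdot\cdot$. There is nothing to prove if $U=0$.

We may assume that $\Lambda_0$ is indecomposable. Otherwise $P_0$ is a direct sum $P_1+P_2$, where $P_1$ is the Voronoi cell of an indecomposable summand of $\Lambda_0$. A product of polytopes is centrally symmetric only if its factors are, so $P_1$ and $P_2$ are degenerations of $P$. The image of $P_2$ is a degeneration of $P/P_1$; it is linearly isomorphic to $P_2$, and the corresponding quotient is $P/P_0$. By induction on the number of summands, $P/P_1$ is affinely Voronoi. So we can replace $P_0$ by $P_1$.

Write $\Lambda'=\bigoplus_j\Lambda_j$ as an orthogonal sum of indecomposable lattices, with spans $W_j$. By Proposition~\ref{prop:Y}, there are well-defined homomorphisms
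\[
\gamma_j:\Lambda_0\longrightarrow W_j/\Lambda_j,\qquad \gamma_j(Yt)=t_j+\Lambda_j\quad(t\in\Lambda).
\]
Each facet vector of $P'$ lies in a single $W_j$. We remain free to rescale the inner product on each $W_j$.

\subsection{Facets of $P$ lying over a facet of $P_0$}
Let $v$ be a facet vector of $P_0$. The facets $F_t$ with $Yt=v$ are those for which $n_t|_U$ is a positive multiple of $\ip v\cdot$. We normalize their normals as
\begin{equation}\label{eq:normal}
n_t(x)=\ip v{x_U}+\ip{w_t}{x_W},\qquad w_t\in W.
\end{equation}

\begin{lemma}\label{lem:slopes}
There are numbers $\sigma_j(v)>0$ such that $w_t=\sum_j\sigma_j(v)\,t_j$ for every facet vector $t$ with $Yt=v$. If $\gamma_j(v)\neq0$, then $\sigma_j(v)$ is unique and equals $\sigma_j(-v)$. If $\gamma_j(v)=0$, then $t_j=0$.
\end{lemma}

\begin{proof}
For $y\in P'$, put
\[
g_v(y)=\max\{\,\ip v{x_U}\ |\ x\in P,\ x_W=y\,\}.
\]
Let $C$ be the normal cone of the facet of $P_0$ with facet vector $v$, and let $C^\circ$ be its polar cone. The polyhedron
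\[
P+C^\circ=\{\,x\ |\ x_W\in P',\ \ip v{x_U}\leq g_v(x_W)\,\}
\]
has as its normal fan the part of the normal fan of $P$ which lies in $C$. So the domains of linearity of the concave function $g_v$ are the projections of the facets $F_t$ with $Yt=v$. On the domain of $t$, the gradient of $g_v$ is $-w_t$.

The projection of $F_t=P\cap(P+t)$ lies in $P'\cap(P'+t_W)$. The vectors $t_W$ are distinct and belong to one coset $z+\Lambda'$, and the projections cover $P'$. So the projections are exactly the lenses of this coset.

If $c$ is a facet vector of $P'$, the part of $P$ above the corresponding facet of $P'$ is $F_c$, and $F_c-c=F_{-c}$. Hence $g_v(y)=g_v(y-c)$ on that facet. It follows that $g_v$ extends to a continuous $\Lambda'$-periodic function on $W$. Proposition~\ref{prop:wall} now gives the formula for $w_t$.

If $\gamma_j(v)\neq0$, there is more than one lens in $W_j$. Since $g_v$ is concave on $P'$ and has different gradients on different lenses, $\sigma_j(v)>0$. The equality $\sigma_j(v)=\sigma_j(-v)$ follows from $P=-P$. If $\gamma_j(v)=0$, the only active vector in $W_j$ is zero, and $\sigma_j(v)$ can be chosen freely.
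\end{proof}

\subsection{Compatibility around the triangles of $P_0$}

\begin{lemma}\label{lem:triangle}
Let $(v,v',v+v')$ be a triangle of $P_0$. It is the image under $Y$ of a triangle $(t,b,s)$ of $P$, and $n_s=n_t+n_b$ in the normalization \eqref{eq:normal}. Moreover, for each $j$, the function $\sigma_j$ takes a single value on those of $v,v',v+v'$ at which $\gamma_j$ is nonzero.
\end{lemma}

\begin{proof}
Let $R$ be the ridge of $P_0$ shared by the tiles centered at $O$, $v$ and $v+v'$, and let $C$ be its normal cone. No facet normal of $P$ satisfies $P_0^{n_t}=R$. Indeed, $R$ would then be symmetric about $Yt/2$, hence contained in $P_0+Yt$. This would force $Yt\in\{O,v,v+v'\}$, but half of none of these vectors lies in $R$. Consequently
\[
P+C^\circ=\{\,x\ |\ x_W\in P',\ \ \ip v{x_U}\leq g_v(x_W),\ \ \ip{v+v'}{x_U}\leq g_{v+v'}(x_W)\,\}.
\]

Let $y\in P'$ be generic. It lies in the interiors of the projections of two facets $F_t$ and $F_s$, with $Yt=v$ and $Ys=v+v'$. Above $y$ there is a point of $P+C^\circ$ at which exactly the inequalities of $t$ and $s$ are tight. So $F_t\cap F_s$ is a ridge of $P$. It does not give a square, because $n_t(Ys)=\ip v{v+v'}>0$, whereas Lemma~\ref{lem:ridge} for $P_0+\epsilon P$ would then give $n_t(Ys)=0$. Thus $(t,b,s)$ is a triangle, with $b=s-t$. Restricting the linear relation between the three normals to $U$ shows that it reads $n_s=n_t+n_b$.

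Fix $j$, and write $\sigma,\sigma',\sigma''$ for the values of $\sigma_j$ at $v,v',v+v'$. The $W_j$-component of the relation is
\[
(\sigma''-\sigma')\,s_j=(\sigma-\sigma')\,t_j .
\]
This proves the last assertion when $\gamma_j$ vanishes at one of the three vectors.

Otherwise put $z=\gamma_j(v)$ and $z''=\gamma_j(v+v')$. The displayed identity holds for every generic $y$. So the periodic function $(\sigma''-\sigma')h_{j,z''}-(\sigma-\sigma')h_{j,z}$ has zero gradient and mean zero, and hence vanishes. This is a linear relation, with coefficients summing to zero, between the squared distances to three distinct cosets of $\Lambda_j$. If it were nontrivial, one of the three functions would be a convex combination of the other two. That is impossible, since each vanishes at a point where the other two are positive. So $\sigma=\sigma'=\sigma''$.
\end{proof}

\begin{proposition}\label{prop:form}
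After rescaling the inner products on the $W_j$, the bilinear form
\[
A(x,x')=\ip{Yx}{x'_U}+\ip{x_W}{x'_W}
\]
is symmetric and positive definite. Moreover, $A(t,\cdot)$ is an outer normal of $F_t$ whenever $Yt$ is zero or a facet vector of $P_0$.
\end{proposition}

\begin{proof}
Fix $j$. For $\sigma>0$, send each facet vector $v$ of $P_0$ to $\gamma_j(v)$ if $\sigma_j(v)=\sigma$, and to zero otherwise. By Lemma~\ref{lem:triangle}, this odd map is additive on triangles. By Lemma~\ref{lem:extend}, it extends to a homomorphism $\gamma_j^\sigma:\Lambda_0\to W_j/\Lambda_j$. At each facet vector, at most one of these homomorphisms is nonzero.

Since $\Lambda_0$ is indecomposable, Theorem~\ref{thm:lattice}$(i)$ shows that at most one $\gamma_j^\sigma$ is nonzero. In other words, $\sigma_j(v)$ can be taken independent of $v$. Multiply the inner product on $W_j$ by this constant. Then $w_t=t_W$ in \eqref{eq:normal}, so $n_t=A(t,\cdot)$ whenever $Yt$ is a facet vector of $P_0$. When $Yt=0$, the form $A(t,\cdot)$ is an outer normal because $P'$ is a Voronoi cell.

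Now lift a triangle $(v,v',v+v')$ of $P_0$ to a triangle $(t,b,s)$ as in Lemma~\ref{lem:triangle}. The equality $n_t(b)=n_b(t)$ of Lemma~\ref{lem:ridge} becomes
\[
\ip v{Xv'}=\ip{v'}{Xv}.
\]
By Theorem~\ref{thm:lattice}$(ii)$, $X$ is self-adjoint. So is its inverse $Y|_U$, whose eigenvalues are positive by Proposition~\ref{prop:Y}$(i)$. Hence $A$ is symmetric and positive definite.
\end{proof}

\subsection{The remaining facets}

\begin{lemma}
For every facet vector $t$ of $P$, the form $A(t,\cdot)$ is an outer normal of $F_t$.
\end{lemma}

\begin{proof}
We use induction on the length of $Yt$ in $U$. By Proposition~\ref{prop:form}, we may assume that the face $P_0^{n_t}$ has codimension at least two. Apply Lemma~\ref{lem:neighbor} to its normal cone, and let $F_a$ be the resulting facet. The face $P_0^{n_a}$ contains $P_0^{n_t}$, and hence contains $Yt/2$. So $n_a(Yt)>0$, and $(a,t)$ is not a square. We obtain a triangle $(a,b,t)$. Since $n_a|_U$ and $n_t|_U$ are independent, both $Ya$ and $Yb$ are nonzero.

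The face $P_0^{n_a}$ is symmetric about $Ya/2$, so it lies in $P_0\cap(P_0+Ya)$. Thus $Yt/2$ is equidistant from $O$ and $Ya$, which means that $\ip{Ya}{Yb}=0$. Both $Ya$ and $Yb$ are therefore shorter than $Yt$, and the induction hypothesis applies to $a$ and $b$. By Lemma~\ref{lem:ridge},
\[
n_t=\alpha A(a,\cdot)+\beta A(b,\cdot),\qquad\text{with }\alpha,\beta>0\text{ and }\alpha A(a,b)=\beta A(b,a)<0.
\]
Since $A$ is symmetric, $\alpha=\beta$, and so $n_t=\alpha A(t,\cdot)$.
\end{proof}

Thus $P$ is the Voronoi cell of $\Lambda$ for the inner product $A$, and Theorem~\ref{thm:main} follows. \qed

\section{Rigid parallelohedra}\label{sec:rigid}

We will use the following observation. If $Q=Q_1+Q_2$, and $Q$ and $Q_1$ are centrally symmetric, then so is $Q_2$, as one sees by subtracting support functions.

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Among the counterexamples of dimension at most $d$, choose $P$ of least dimension, and then with the fewest vertices. By hypothesis $P$ is not rigid, so it has a degeneration $P_1$ which is not a multiple of $P$. Let $s>0$ be the largest number such that $sP_1$ is a Minkowski summand of $P$, and write $P=P_0+sP_1$.

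By the observation above, $P_0$ is a degeneration of $P$. It is not a point, so $P/P_0$ has smaller dimension than $P$. By the maximality of $s$, the normal fan of $P_0$ is strictly coarser than that of $P$, so $P_0$ has fewer vertices. Hence $P_0$ and $P/P_0$ are affinely Voronoi, and Theorem~\ref{thm:main} gives a contradiction.
\end{proof}

\begin{corollary}\label{cor:cases}
A parallelohedron $P$ of any dimension is affinely Voronoi in each of the following cases:
\begin{itemize}
\item[$(i)$] $P$ has an affinely Voronoi degeneration of codimension at most five;
\item[$(ii)$] $P$ is a Minkowski sum of degenerations of dimension at most five;
\item[$(iii)$] $P$ is the Minkowski sum of a zonotope and an affinely Voronoi parallelohedron of any dimension.
\end{itemize}
\end{corollary}

\begin{proof}
Every parallelohedron of dimension at most five is affinely Voronoi \cite{Del29,Gar25}. Together with Theorem~\ref{thm:main}, this gives $(i)$.

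For $(ii)$, take the quotient by one nonzero summand. The images of the other summands are degenerations of the quotient, of dimension at most five, and their sum is the quotient. We conclude by Theorem~\ref{thm:main} and induction on the dimension.

In $(iii)$, the observation above shows that the Voronoi summand is a degeneration of $P$. The quotient is a zonotope, so $(ii)$ applies to it with segments as summands.
\end{proof}

The case of segments in $(ii)$ is Erdahl's theorem, and the case of a single segment in $(iii)$ is Magazinov's. Neither deduction uses the results in dimension at most five.

\section{Concluding remarks}

\subsection*{The shape of a counterexample}
Starting from any parallelohedron, choose a rigid degeneration other than a point, pass to the quotient, and repeat. This produces rigid parallelohedra whose dimensions add up to $d$. By Theorem~\ref{thm:main}, the original polytope is affinely Voronoi exactly when all of them are.

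Suppose that Voronoi's conjecture fails, and let $d\geq6$ be the first dimension in which it does. Then every degeneration of a $d$-dimensional counterexample, other than a point, has dimension $d$ and is again a counterexample.

Our argument needs a nontrivial parallel displacement of the facets, so it gives no information about a rigid parallelohedron. We do not know whether Theorem~\ref{thm:main} has an analogue for limits in which the facet normals also move.

\end{document}
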